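\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\kC}{\mathfrak{C}}
\newcommand{\ke}{\mathfrak{e}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
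\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Universality for conformally variational invariants]{Universality of the extremal problem for conformally variational invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case, Lin and Yuan asked for necessary and sufficient conditions for a conformally variational invariant (CVI) to be extremized at positive Einstein metrics in their conformal class. We show that in every sufficiently high order this problem is universal and undecidable. Every compact convex set of a given dimension is a section of the cone of CVIs which are minimized at Einstein metrics, even among elliptic CVIs with the same linearization at Einstein metrics as the $Q$-curvature. The sharp constants in the associated Sobolev inequalities on the sphere with rational coefficients are exactly the semicomputable real numbers.
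\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An Einstein metric minimizes the total scalar curvature among conformal metrics of the same volume~\cite{LeeParker,Obata}. This is a sharp Sobolev inequality, and it has well-known analogues for the determinant of the Laplacian on surfaces~\cite{OPS}, for certain determinants on the four-sphere~\cite{BCY}, and for the $Q$-curvatures on spheres~\cite{Beckner}. Case, Lin and Yuan~\cite{CLY} placed these results in a common framework and set the long-term goal of finding necessary and sufficient conditions for a curvature invariant to behave in this way. In this article we show that the answer to their problem can be an arbitrary convex condition on the coefficients of the invariant, and that no algorithm decides it.

A \emph{conformally variational invariant (CVI)} of weight $-2k$ on $n$-manifolds, $n\geq 2k$, is a natural scalar invariant $L$, with $L_{c^2g}=c^{-2k}L_g$, which is the conformal gradient of a functional $\mS_L$. If $n>2k$, then $\mS_L(g)=\frac{1}{n-2k}\int L_g\dvol_g$; see Section~\ref{sec:bg} for the case $n=2k$. Given a closed manifold $(M^n,g_0)$, set
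\[ \kC_0 := \{ g\in[g_0] : \Vol_g(M)=\Vol_{g_0}(M) \} . \]
We call $L$ \emph{extremal} if $g_0$ minimizes $\mS_L$ on $\kC_0$ whenever $g_0$ is Einstein with positive scalar curvature. Maximization corresponds to replacing $L$ by $-L$. The extremal CVIs of weight $-2k$ form a closed convex cone in a finite-dimensional vector space, and the problem posed in~\cite[Section~4]{CLY} is to describe this cone.

An extremal CVI is constant at positive Einstein metrics and has nonnegative second variation there. Case, Lin and Yuan observed, using work of Gursky and Malchiodi~\cite{GM}, that ellipticity and variational stability are not sufficient. Later progress concerns particular invariants. V\'etois~\cite{Vetois} proved an Obata theorem for the fourth-order $Q$-curvature. Case~\cite{CaseOV} showed that $Q_4+a\sigma_2$ is extremal for $-4\leq a\leq0$, and Wu~\cite{Wu} showed that $a=-4$ is the sharp lower threshold for the corresponding Obata theorem in nonnegative scalar curvature. Lin and Wu~\cite{LinWu} proved an Obata theorem for $Q_6$. See~\cite{CaseSurvey} for a survey of the general program.

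We work with CVIs which have the best possible local properties. A CVI $L$ of weight $-2k$ is \emph{of $Q$-type} if $L-Q_{2k}$ involves only derivatives of the metric of order less than $2k$ and vanishes, together with its linearization, at every metric of constant scalar curvature. Such a CVI is elliptic at every metric. At every positive Einstein metric it is constant, positive and variationally stable. Our main result is that the global behavior of these CVIs is nevertheless subject to no constraint other than convexity:

\begin{thm}
\label{thm:main}
For every $m\in\bN$ there is a $k_0\in\bN$ such that, whenever $n\geq2k\geq2k_0$, there are CVIs $L_1,\dotsc,L_m$ of weight $-2k$ with rational coefficients and the following property. For every compact convex set $K\subset[0,1]^m$, possibly empty, there is a CVI $L_0$ such that
\[ L^t := L_0+t_1L_1+\dotsb+t_mL_m \]
is of $Q$-type for all $t\in\bR^m$, and:
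\begin{enumerate}
\item If $t\in K$, then $L^t$ is extremal. Moreover, on every closed positive Einstein $n$-manifold the minimizers of $\mS_{L^t}\colon\kC_0\to\bR$ are exactly the Einstein metrics in $\kC_0$.
\item If $t\notin K$, then $\inf_{\kC_0}\mS_{L^t}=-\infty$ on every closed Riemannian $n$-manifold.
\end{enumerate}
If $K$ is effective, then $L_0$ can be chosen with rational coefficients, and it can be computed from a program for $K$.
\end{thm}

Here $K$ is \emph{effective} if it is cut out of $[0,1]^m$ by a computably enumerable family of affine inequalities with integer coefficients. Note that the weight and the dimension do not depend on $K$, and that the critical dimension $n=2k$ is included. In particular, the cone of extremal CVIs cannot be described by finitely many polynomial inequalities; see Example~\ref{ex:tame}. Theorem~\ref{thm:main} also rules out every algorithmic criterion and determines all possible sharp constants:

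\begin{thm}
\label{thm:undecidable}
There is a $k_0\in\bN$ such that the following hold for all fixed $n\geq2k\geq2k_0$.
\begin{enumerate}
\item No algorithm decides whether a CVI of $Q$-type and weight $-2k$ with rational coefficients is extremal. Nor does any algorithm decide whether the round metric on $S^n$ minimizes the associated functional.
\item For CVIs $L,L'$ of weight $-2k$ with rational coefficients, set
\[ t_\ast(L,L') := \inf\{ t\in\bR : \text{the round metric minimizes $\mS_{L+tL'}$ on $\kC_0$} \}. \]
The finite values of $t_\ast$ are exactly the lower semicomputable real numbers. Each of them is realized by a pencil of CVIs of $Q$-type.
\end{enumerate}
\end{thm}

A real number is \emph{lower semicomputable} if it is the supremum of a computable sequence of rational numbers. Such numbers need not be computable. Thus there is a conformally invariant Sobolev inequality on the sphere, with rational coefficients, whose sharp constant cannot be approximated to prescribed accuracy by any algorithm.

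The proof of Theorem~\ref{thm:main} produces integral inequalities which involve only the scalar curvature $R$. These exist in all dimensions, including dimension two.

\begin{thm}
\label{thm:inequalities}
For every $m\in\bN$ there is a $k_0\in\bN$ with the following property. Let $n\geq2$ and $k\geq k_0$, and let $K\subset[0,1]^m$ be compact and convex. There is an affine family $I^t$, $t\in\bR^m$, of linear combinations of complete contractions of weight $-2k$ of $R$ and its covariant derivatives such that:
\begin{enumerate}
\item if $t\in K$, then $\int_M I^t\dvol\geq0$ on every closed Riemannian $n$-manifold;
\item if $t\notin K$, then $\inf_{\kC_0}\int_M I^t\dvol=-\infty$ on every closed Riemannian $n$-manifold.
\end{enumerate}
If $K$ is effective, then the family can be chosen with rational coefficients, and it can be computed from a program for $K$.
\end{thm}

The main idea is to store arbitrary functions in a thin layer of a conformally flat metric. We take a conformal factor which is a polynomial of fixed degree in one variable and which almost vanishes along a hypersurface. Its coefficients can be recovered from the derivatives of the scalar curvature by rational operations. When $k$ is large compared to the degree, the layer contributes a negligible amount to the $Q$-curvature functional and dominates the integral of an invariant built from the recovered coefficients. We choose this invariant so that, by a divergence identity with trigonometric coefficients, its integral can be negative only if a certain Diophantine equation has a solution of a prescribed kind.

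Several ingredients come from elsewhere. Hatami and Norine~\cite{HN} used Hilbert's tenth problem to prove the undecidability of inequalities between graph densities, and a similar result holds for trace inequalities between matrices of unbounded size~\cite{ABDR}. In contrast, pointwise polynomial curvature inequalities in a fixed dimension are decidable by Tarski's theorem~\cite{Tarski}. The use of trigonometric solutions of differential equations to define the integers is classical~\cite{Adler,DL}. The idea of placing all convex sets over a strictly convex curve is due to Grz\k{a}\'slewicz~\cite{Grz}. The formulation of Theorem~\ref{thm:undecidable}(2) is modeled on the description of entropies of shifts of finite type by Hochman and Meyerovitch~\cite{HM}.

Our value of $k_0$ is very large, and our results say nothing about CVIs of low order. They also concern the unconstrained minimization problem of~\cite{CLY}. They do not address the uniqueness of critical points or the constrained problems of~\cite{CaseSurvey}.

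The remaining sections have the following contents.

In Section~\ref{sec:bg} we fix notation and record the local properties of CVIs of $Q$-type.

In Section~\ref{sec:Q} we show by symmetrization that the $Q$-curvatures are extremal.

In Section~\ref{sec:convex} we encode all compact convex sets in one Diophantine equation.

In Section~\ref{sec:inequality} we construct the invariants $I^t$ and prove the integral inequality.

In Section~\ref{sec:test} we evaluate these invariants on thin layers and prove unboundedness.

In Section~\ref{sec:proofs} we prove the three theorems above and discuss some examples.

\section{CVIs of $Q$-type}
\label{sec:bg}

Closed manifolds are assumed to be connected, and $\Delta=\dv\nabla$. Fix the dimension $n$. An \emph{invariant} is a real linear combination of complete contractions of tensor products of covariant derivatives of the curvature tensor. A \emph{natural tensor} is defined in the same way using partial contractions. An invariant $I$ has \emph{weight $-2k$} if $I_{c^2g}=c^{-2k}I_g$ for all constants $c>0$. Integration by parts produces an invariant $\grad I$ of the same weight such that
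\[ \left.\frac{d}{dt}\right|_{t=0}\int_M I_{e^{2t\Upsilon}g}\dvol_{e^{2t\Upsilon}g} = \int_M \Upsilon\,(\grad I)_g\dvol_g . \]
Thus $\grad I$ is a CVI. It has rational coefficients if $I$ does.

As in~\cite{CLY}, the \emph{standard conformal primitive} of a CVI $L$ of weight $-2k$ is
\begin{align*}
\mS_L(g) & = \frac{1}{n-2k}\int_M L_g\dvol_g && \text{if $n>2k$}, \\
\mS_L(e^{2\phi}g_0) & = \int_0^1\!\!\int_M \phi\,L_{e^{2s\phi}g_0}\dvol_{e^{2s\phi}g_0}\,ds && \text{if $n=2k$} .
\end{align*}
Its conformal gradient is $L$. When $n=2k$, a change of $g_0$ within its conformal class changes $\mS_L$ by a constant.

Let $P_{2k}$ be the GJMS operator~\cite{GJMS} and let $Q_{2k}$ be Branson's $Q$-curvature~\cite{Branson}, normalized as in~\cite[Section~8.1]{CLY}. The operator $P_{2k}$ is natural and formally self-adjoint, has leading term $(-\Delta)^k$, and equals $(-\Delta)^k$ at flat metrics. The invariant $Q_{2k}$ is a CVI, and it has rational coefficients by its construction from the Fefferman--Graham expansion~\cite{FG}. Write $\mS_Q=\mS_{Q_{2k}}$. The conformal transformation laws give
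\begin{equation}
\label{eqn:SQ}
\mS_Q(e^{2\phi}g_0)=
\begin{cases}
\displaystyle \frac{2}{(n-2k)^2}\int_M u\,P_{2k}u\dvol, \quad u=e^{\frac{n-2k}{2}\phi}, & \text{if $n>2k$},\\[3mm]
\displaystyle \int_M\Bigl(\frac12\phi\,P_n\phi+Q_n\phi\Bigr)\dvol, & \text{if $n=2k$},
\end{cases}
\end{equation}
where the right-hand side is computed with $g_0$.

If $L$ is of $Q$-type, then its conformal linearization has leading term $(-\Delta)^k$ at every metric. At Einstein metrics, $L$ has the same value and the same linearization as $Q_{2k}$. Hence $L$ is a positive constant and is variationally stable at positive Einstein metrics, since this is true of $Q_{2k}$~\cite[Section~8.1]{CLY}. All of our examples arise as follows.

\begin{lem}
\label{lem:Qtype}
Let $n\geq2k$. Let $I$ be an invariant of weight $-2k$ which is divisible by $\lv\nabla R\rv^4$ and involves only derivatives of the metric of order less than $k$. Then $L=Q_{2k}+\grad I$ is of $Q$-type, and
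\[ \mS_L(g)-\mS_Q(g)-\int_M I_g\dvol_g \]
is constant on each conformal class.
\end{lem}

\begin{proof}
An Euler--Lagrange expression has at most twice the order of its Lagrangian, so $\grad I$ has order less than $2k$. Each term of $\grad I$ contains at least three factors $\nabla^jR$ with $j\geq1$. Hence $\grad I$ and its linearization vanish when $R$ is constant. Finally, the displayed functional has vanishing conformal gradient.
\end{proof}

\section{Extremality of the $Q$-curvatures}
\label{sec:Q}

The goal of this section is the following result.

\begin{prop}
\label{prop:Q}
Let $(M^n,g_0)$ be a closed Einstein manifold with positive scalar curvature, and let $n\geq2k\geq4$. Then $\mS_Q(g)\geq\mS_Q(g_0)$ for all $g\in\kC_0$, with equality if and only if $g$ is Einstein.
\end{prop}

On the sphere this is Beckner's theorem~\cite{Beckner}; see also~\cite{CarlenLoss,ChangYang,Lieb} for the case of equality. For $k=2$ it is proved in~\cite{CaseOV}. We reduce the general case to the sphere by classical means, namely comparison of concentrations~\cite{ALT,Talenti} and the L\'evy--Gromov inequality. The latter was used by Ilias~\cite{Ilias} for the first-order Sobolev inequality.

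Normalize so that $\Ric=(n-1)g_0$. Then~\cite{FG,Gover}
\begin{equation}
\label{eqn:factor}
P_{2k}=\prod_{j=1}^k(-\Delta+c_j), \qquad c_j=\frac{(n+2j-2)(n-2j)}{4}\geq0,
\end{equation}
and $Q_n=(n-1)!$ if $n=2k$. In this section all volumes, areas and integrals on $M$ and on $S^n$ are divided by the total volume. Let $B_s\subset S^n$ be the cap of volume $s\in[0,1]$ centered at the north pole, and let $\mI(s)$ be the area of $\partial B_s$.

Assume that $(M,g_0)$ is not the round sphere. Then its diameter is less than $\pi$~\cite{Cheng}. By the refinement of the L\'evy--Gromov inequality due to B\'erard, Besson and Gallot~\cite{BBG}, there is a $\beta>1$ such that the boundary of each smooth domain of volume $s$ in $M$ has area at least $\beta\mI(s)$.

Let $f\in C(M)$ and $\tilde f\in C(S^n)$ have mean zero, with $\tilde f$ rotationally symmetric about the north pole. We write $f\prec\tilde f$ if $\int_Af\leq\int_{B_s}\tilde f$ for all $s$ and all measurable sets $A\subset M$ of volume $s$. Inverses of operators which annihilate constants are taken on functions of mean zero.

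\begin{lem}
\label{lem:comparison}
Let $c\geq0$ and let $v\in C^\infty(M)$ have mean zero. If $(-\Delta+c)v\prec\tilde f$, then $v\prec(-\beta^2\Delta+c)^{-1}\tilde f$.
\end{lem}

\begin{proof}
Set $\tilde v=(-\beta^2\Delta+c)^{-1}\tilde f$, $\tilde F(s)=\int_{B_s}\tilde f$ and $\tilde V(s)=\int_{B_s}\tilde v$. The divergence theorem gives
\[ -\beta^2\mI^2\tilde V''+c\tilde V=\tilde F \quad\text{on $(0,1)$}. \]
Suppose first that $v$ is a Morse function. Let $\tau(s)$ be the level for which $\{v>\tau(s)\}$ has volume $s$, and set $V(s)=\int_{\{v>\tau(s)\}}v$. Then $V$ is $C^1$, with $V'=\tau$, and it is smooth away from finitely many points. At the remaining points,
\[ \beta^2\mI^2\leq\int_{\{v=\tau\}}\lv\nabla v\rv\int_{\{v=\tau\}}\lv\nabla v\rv^{-1}=\frac{1}{-V''}\int_{\{v>\tau\}}(-\Delta v)\leq\frac{\tilde F-cV}{-V''} . \]
It follows that $V-\tilde V$ is convex on each interval on which it is positive. Since it vanishes at $0$ and $1$, we get $V\leq\tilde V$. This means that $v\prec\tilde v$.

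In general, approximate $v$ in $C^2$ by Morse functions $v_j$ of mean zero. Let $x$ be the height function on $S^n$. The function $s\mapsto\int_{B_s}x$ is bounded below by a positive multiple of $\min\{s,1-s\}$. Therefore $(-\Delta+c)v_j\prec\tilde f+\varepsilon_jx$ with $\varepsilon_j\to0$. Apply the first case and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
We may assume that $(M,g_0)$ is not the round sphere. Write $P=P_{2k}$ on both $M$ and $S^n$. Let $f\in C^\infty(M)$ be nonzero with mean zero, and let $f^\ast\in C(S^n)$ be its symmetric decreasing rearrangement. Then $f\prec f^\ast$. By~\eqref{eqn:factor} and $k$ applications of Lemma~\ref{lem:comparison},
\[ P^{-1}f\prec P_\beta^{-1}f^\ast, \qquad P_\beta:=\prod_{j=1}^k(-\beta^2\Delta+c_j) . \]
If $v$ has mean zero, then $\int fv=\int_\bR\bigl(\int_{\{f>\tau\}}v\bigr)d\tau$. This identity and the expansion of $f^\ast$ in spherical harmonics yield
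\begin{equation}
\label{eqn:rearrange}
\int_M fP^{-1}f\leq\int_{S^n}f^\ast P_\beta^{-1}f^\ast<\int_{S^n}f^\ast P^{-1}f^\ast .
\end{equation}
Now let $g=e^{2\phi}g_0\in\kC_0$ with $\phi$ nonconstant.

Suppose that $n>2k$. Set $p_0=\prod c_j$ and $q=\frac{2n}{n-2k}$. Constants contribute equally to each side of~\eqref{eqn:rearrange}, so it holds for all nonconstant $f$. Beckner's inequality states that $\int\tilde uP\tilde u\geq p_0\lV\tilde u\rV_q^2$ on $S^n$. By duality, $\int\tilde fP^{-1}\tilde f\leq p_0^{-1}\lV\tilde f\rV_{q'}^2$. Take $u=e^{(n-2k)\phi/2}$ and $f=u^{q-1}$, so that $\int uf=\lV f\rV_{q'}=1$. Then
\[ 1\leq\int_M uPu\int_M fP^{-1}f<\frac{1}{p_0}\int_M uPu . \]
By~\eqref{eqn:SQ}, $\mS_Q(g)>\mS_Q(g_0)$.

Suppose that $n=2k$, and set $Q=(n-1)!$. Beckner's inequality states that $\log\int e^{n\tilde\phi}\leq\frac{n}{2Q}\int\tilde\phi P\tilde\phi$ for functions of mean zero on $S^n$. Take $f=e^{n\phi}$ and $\tilde\phi=QP^{-1}(f^\ast-1)$. Jensen's inequality gives $n\int\tilde\phi f^\ast-\int f^\ast\log f^\ast\leq\log\int e^{n\tilde\phi}$. Hence
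\[ \frac{nQ}{2}\int_{S^n}(f^\ast-1)P^{-1}(f^\ast-1)\leq\int_{S^n}f^\ast\log f^\ast=n\int_M\phi f . \]
Together with~\eqref{eqn:rearrange}, this gives
\[ \int_M\phi(f-1)\leq\frac{1}{2Q}\int_M\phi P\phi+\frac Q2\int_M(f-1)P^{-1}(f-1)<\frac{1}{2Q}\int_M\phi P\phi+\int_M\phi f . \]
By~\eqref{eqn:SQ}, we again have $\mS_Q(g)>\mS_Q(g_0)$.

Thus $g_0$ is the only minimizer. Any Einstein metric in $\kC_0$ has positive scalar curvature, so it is a minimizer by the same argument.
\end{proof}

\section{Convex sets and Diophantine equations}
\label{sec:convex}

Fix $m\in\bN$. For $s\in\bR$, $t\in\bR^m$ and $a=(a_0,\dotsc,a_p)$ with $p\geq m+2$, set
\[ \ell_{s,t}(a):=a_0+\sum_{j=1}^ma_jt_j+a_{m+1}s+a_{m+2}s^2 . \]
We need two theorems from logic. Tarski's theorem~\cite{Tarski} says that the first-order theory of the ordered field $\bR$ is decidable. The Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat} says that every computably enumerable subset of $\bZ^j$ is a coordinate projection of the set of integer zeros of a polynomial with integer coefficients. We combine these with an effective version of the construction in~\cite{Grz}.

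\begin{lem}
\label{lem:universal}
There are an integer $p\geq m+2$ and a polynomial $\Theta\in\bZ[a_0,\dotsc,a_p]$ with the following property. For every compact convex set $K\subset[0,1]^m$ there is an $s\in[0,1]$ such that:
\begin{enumerate}
\item if $t\in K$, then $\ell_{s,t}>0$ at every integer zero of $\Theta$;
\item if $t\in\bR^m\setminus K$, then $\ell_{s,t}<-2$ at some integer zero of $\Theta$.
\end{enumerate}
If $K$ is effective, then $s$ can be chosen rational and computed from a program for $K$.
\end{lem}

\begin{proof}
List the affine functions on $\bR^m$ with integer coefficients, computably, as $\lambda_1,\lambda_2,\dotsc$. A \emph{rule} is a pair $(O,\lambda_j)$ of one of the following two kinds:
\begin{enumerate}
\item[(a)] $O$ is a component of the set of $s\in(0,\frac12)$ for which the fractional part of $4^{j-1}s$ lies in $(\frac18,\frac12)$;
\item[(b)] $O=(1-2^{-e},1-2^{-e-1})$, where $e\geq1$ and the $e$-th program eventually prints $j$.
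\end{enumerate}
The set of rules is computably enumerable. For $s\in[0,1]$, define the convex set
\[ K_s:=\{t\in[0,1]^m : \text{$\lambda(t)\geq0$ for every rule $(O,\lambda)$ with $s\in O$}\} . \]
Every compact convex $K\subset[0,1]^m$ is cut out of the cube by the inequalities $\lambda_j\geq0$, $j\in S$, for some $S\subset\bN$. Then $K=K_s$ for $s=\sum_{j\in S}4^{-j}$. If the $e$-th program enumerates $S$, then also $K=K_s$ for the midpoint $s$ of the interval in~(b).

Set $\mG=\{(t,s,s^2) : s\in[0,1],\ t\in K_s\}$. Define $\mG_N$ in the same way using only the first $N$ rules. The sets $\mG_N$ are compact, semialgebraic over $\bQ$, and decrease to $\mG$. Thus an affine function is positive on $\mG$ if and only if it is positive on some $\mG_N$. By Tarski's theorem,
\[ \mL:=\{a\in\bZ^{m+3} : \text{$\ell_{s,t}(a)>0$ for all $(t,s,s^2)\in\mG$}\} \]
is computably enumerable. Choose $\Theta$ so that its integer zeros project onto $\mL$. Then (1) holds for $K=K_s$.

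Suppose that $t\notin K_s$. By strict convexity of the parabola, a convex combination of points of $\mG$ whose last two coordinates are $(s,s^2)$ only involves points with this same value of $s$. Hence $(t,s,s^2)$ is not in the convex hull of $\mG$, which is compact. There is therefore a rational affine function which is positive on $\mG$ and negative at $(t,s,s^2)$. A suitable integer multiple of it proves (2).
\end{proof}

Fix $p$ and $\Theta$ for the rest of the article. We say that $(s,t)$ is \emph{good} if it lies in $[0,1]^{m+1}$ and $\ell_{s,t}>0$ at every integer zero of $\Theta$. We say that $(s,t)$ is \emph{bad} if $\ell_{s,t}<-2$ at some integer zero of $\Theta$. The next lemma passes from integer points to real points.

\begin{lem}
\label{lem:real}
There are $C_0,d\in\bN$ such that $h(a):=C_0(1+\lv a\rv^2)^d$ satisfies
\[ \ell_{s,t}(a)+1+h(a)\Bigl(\Theta(a)^2+\sum_{j=0}^p\lv e^{-2\pi\ii a_j}-1\rv^2\Bigr)\geq0 \]
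for all good $(s,t)$ and all $a\in\bR^{p+1}$.
\end{lem}

\begin{proof}
The linear function $\ell=\ell_{s,t}$ has coefficients in $[0,1]$. We may assume that $\ell(a)<-1$. Let $a^\ast$ be an integer point closest to $a$. There is a $c>0$, depending only on $m$ and $\Theta$, such that
\begin{equation}
\label{eqn:close}
\lv a-a^\ast\rv\leq c(1+\lv a\rv)^{-\deg\Theta}
\end{equation}
implies $\lv\ell(a)-\ell(a^\ast)\rv\leq1$ and $\lv\Theta(a)-\Theta(a^\ast)\rv\leq\frac12$. If~\eqref{eqn:close} holds, then $\ell(a^\ast)<0$, so $\Theta(a^\ast)$ is a nonzero integer and $\Theta(a)^2\geq\frac14$. If~\eqref{eqn:close} fails, then
\[ \sum_j\lv e^{-2\pi\ii a_j}-1\rv^2\geq16\lv a-a^\ast\rv^2\geq16c^2(1+\lv a\rv)^{-2\deg\Theta} . \]
Since $\lv\ell(a)\rv\leq\sqrt{m+3}\,\lv a\rv$, it suffices to take $d=1+\deg\Theta$ and $C_0$ large.
\end{proof}

\section{A family of integral inequalities}
\label{sec:inequality}

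We first show that the trigonometric term in Lemma~\ref{lem:real} can be replaced, up to a divergence, by a differential polynomial. We then substitute natural expressions in the scalar curvature for its arguments.

\subsection{A divergence inequality}
\label{subsec:divergence}

Let $\Omega$ be a manifold with a smooth positive measure $\nu$. Suppose we are given a smooth vector field $X$, smooth real functions $\xi,\eta,A_0,\dotsc,A_p$, and smooth complex functions $W_0,\dotsc,W_p$ such that
\begin{equation}
\label{eqn:clock}
\xi\,X\eta-\eta\,X\xi=\xi^2+\eta^2>0 .
\end{equation}
Set $Z_j=1+\eta W_j$. Given a constant $C_1$, define
\begin{align}
\label{eqn:E} E & :=(\dv_\nu X)^2+\sum_{j=0}^p\bigl(\lv XA_j\rv^2+\lv XZ_j-2\ii A_jZ_j\rv^2\bigr), \\
\label{eqn:B} B_{s,t} & :=\ell_{s,t}(A)+2+h(A)\Theta(A)^2+C_1h(A)^2(1+\lv Z\rv^2)E .
\end{align}
To motivate these formulas, note that if $E=0$, then along the flow of $X$ the function $Z_j$ rotates at speed $2A_j$ and returns to $1$ at intervals of length $\pi$. On a complete flow line this forces $A_j\in\bZ$.

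\begin{lem}
\label{lem:divergence}
There are $C,C_1\in\bN$, depending only on $p$ and $h$, with the following property. For all data as above there is a locally Lipschitz function $\Phi$ on $\Omega$ such that $\lv\Phi\rv\leq Ch(A)(1+\lv Z\rv^2)$ and
\[ B_{s,t}+\dv_\nu(\Phi X)\geq0 \quad\text{almost everywhere} \]
for all good $(s,t)$.
\end{lem}

\begin{proof}
The argument of $\xi+\ii\eta$ is a smooth map $\Omega\to\bR/\pi\bZ$. By~\eqref{eqn:clock}, its derivative along $X$ is $1$. Let $\theta$ be its representative in $[0,\pi)$. Then $\{\eta=0\}$ is a smooth hypersurface, and $\theta$ is smooth up to this hypersurface from either side, with boundary values $0$ and $\pi$. Set $\omega_j=e^{-2\pi\ii A_j}-1$ and
\[ \Phi:=h(A)\sum_{j=0}^p\Real\Bigl[\overline{\omega_j}\bigl(\theta\omega_j+\pi-\pi Z_je^{-2\ii A_j\theta}\bigr)\Bigr] . \]
On $\{\eta=0\}$ we have $Z_j=1$, so the inner bracket vanishes there for both $\theta=0$ and $\theta=\pi$. Hence $\Phi$ is locally Lipschitz.

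Regard $\Phi$ as a function of $(\theta,A,Z)$. Since $\lv\nabla h\rv\leq d\,h$, we have
\[ \lv\Phi\rv+\lv\partial_A\Phi\rv\leq Ch(A)(1+\lv Z\rv^2)^{1/2} . \]
Where $\eta\neq0$, the chain rule gives
\[ X\Phi=h\sum_j\lv\omega_j\rv^2-\pi h\sum_j\Real\Bigl[\overline{\omega_j}e^{-2\ii A_j\theta}(XZ_j-2\ii A_jZ_j)\Bigr]+\partial_A\Phi\cdot XA . \]
Therefore, for suitable constants $C'$ and $C_1$,
\begin{align*}
\dv_\nu(\Phi X) & \geq h\sum_j\lv\omega_j\rv^2-C'h\,(1+\lv Z\rv^2)^{1/2}E^{1/2} \\
& \geq h\sum_j\lv\omega_j\rv^2-1-C_1h^2(1+\lv Z\rv^2)E .
\end{align*}
Add~\eqref{eqn:B} and apply Lemma~\ref{lem:real}.
\end{proof}

\subsection{Construction of the invariants}
\label{subsec:construction}

Let $n\geq2$. Set $r=3p+5$ and fix an even integer $D>r+3$. The following formulas define rational expressions in $R$ and its covariant derivatives. Their geometric meaning is explained by Lemma~\ref{lem:recover}.

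\emph{Step 1.} Define
\[ T:=\lv\nabla R\rv^2\Delta R-\nabla^2R(\nabla R,\nabla R), \qquad V:=\frac{(n-1)\lv\nabla R\rv^2}{T}\nabla R . \]

\emph{Step 2.} Define $\Pi_1:=1$, $\Pi_2:=n-\dv V$, and
\[ \Pi_{j+1}:=V\Pi_j+j\Pi_2\Pi_j, \qquad 2\leq j<2D . \]
Set $\tau_j:=(-1)^{j-1}\Pi_j/(j-1)!$.

\emph{Step 3.} Set $c_0:=1$ and define $c_1,\dotsc,c_D$ by applying Cramer's rule to
\begin{equation}
\label{eqn:hankel}
\sum_{j=0}^Dc_j\tau_{i+j}=0, \qquad 1\leq i\leq D .
\end{equation}
Define $b_2,\dotsc,b_D$ by the polynomial identity
\[ \sum_{j=0}^Dc_j\Bigl(z-\frac{c_1}{D}\Bigr)^{D-j}=z^D+\sum_{j=2}^Db_jz^{D-j} . \]

\emph{Step 4.} Define
\[ F_j:=\frac{b_{j+3}\,b_2^{\,j}}{b_3^{\,j+1}}, \qquad 1\leq j\leq r, \]
and set $(\xi,\eta,A,\Real W,\Imag W):=(F_1,\dotsc,F_r)$.

\emph{Step 5.} Set $\alpha:=\xi\,d\eta-\eta\,d\xi$ and $\Gamma:=\lv\alpha\rv^2\lv d\Pi_2\rv^2-\lp\alpha,d\Pi_2\rp^2$. Define
\[ X:=\frac{\xi^2+\eta^2}{\Gamma}\Bigl(\lv d\Pi_2\rv^2\alpha-\lp\alpha,d\Pi_2\rp\,d\Pi_2\Bigr)^\sharp . \]
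Thus
\begin{equation}
\label{eqn:X}
\alpha(X)=\xi^2+\eta^2, \qquad X\Pi_2=0 .
\end{equation}

The objects $V$, $\Pi_j$, $c_j$, $b_j$, $F_j$ and $X$ are unchanged by constant rescalings of the metric. The construction uses four divisions, by $T$, $\det(\tau_{i+j})_{i,j=1}^D$, $b_3$ and $\Gamma$. We form a common denominator inductively, starting from $H_0:=R\lv\nabla R\rv^2$. Before the $i$-th division, every object constructed so far is a natural tensor divided by a power of $H_{i-1}$. Write the $i$-th divisor as $N_i/H_{i-1}^{e_i}$, with $N_i$ an invariant, and set $H_i:=H_{i-1}N_i$. Finally, set $H:=H_4$. We carry this out formally, with no cancellation and no commutation of derivatives. Then the exponents $e_i$, the weight $-2l$ of $H$, and the number of derivatives of $R$ which occur are independent of $n$.

On any Riemannian manifold, all of these objects are smooth on $\Omega:=\{H\neq0\}$. Since $\Gamma\neq0$ on $\Omega$, the functions $\xi$ and $\eta$ have no common zero there. Hence~\eqref{eqn:clock} holds on $\Omega$.

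Given nonnegative integers $\kappa,\kappa_1,\kappa_2$, set
\[ \Lambda:=H^{2\kappa}R^{2\kappa_1}\lv\nabla R\rv^{2\kappa_2}, \qquad \nu:=\Lambda\dvol . \]
Then $\Lambda>0$ on $\Omega$, and
\[ \dv_\nu X=\dv X+2\kappa\frac{XH}{H}+2\kappa_1\frac{XR}{R}+\kappa_2\frac{X\lv\nabla R\rv^2}{\lv\nabla R\rv^2} . \]
Define $B_{s,t}$ by~\eqref{eqn:B}, with $C_1$ as in Lemma~\ref{lem:divergence}. The last display shows that the power of $H$ needed to clear its denominator is independent of $\kappa,\kappa_1,\kappa_2$. We may therefore fix $\kappa$, depending only on $m$, such that
\begin{equation}
\label{eqn:clear}
H^{2\kappa-2}B_{s,t} \quad\text{and}\quad H^{2\kappa-2}h(A)(1+\lv Z\rv^2)XH \quad\text{are invariants}.
\end{equation}
Given $k\geq2\kappa l+2$, choose $\kappa_1\geq0$ and $\kappa_2\in\{0,1\}$ with $k=2\kappa l+2\kappa_1+3\kappa_2$. Then
\begin{equation}
\label{eqn:I}
I_{s,t}:=\Lambda B_{s,t}
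\end{equation}
is an invariant of weight $-2k$. It is built from $R$ and its covariant derivatives, and it is an affine function of $(t,s,s^2)$ with rational coefficients. It is divisible by $H^2$, and hence by $\lv\nabla R\rv^4$. The order of the derivatives of the metric which it involves is bounded by a number $d_0$ depending only on $m$.

\begin{prop}
\label{prop:good}
If $(s,t)$ is good, then $\int_MI_{s,t}\dvol\geq0$ on every closed Riemannian $n$-manifold.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:divergence}, $I_{s,t}\geq-\dv(\Lambda\Phi X)$ almost everywhere on $\Omega$. Let $\chi\colon\bR\to[0,1]$ be smooth, equal to $0$ near $0$, and equal to $1$ outside $[-1,1]$. Then $\chi(H/\varepsilon)$ has compact support in $\Omega$, so
\[ \int_M\chi(H/\varepsilon)\,I_{s,t}\dvol\geq\frac1\varepsilon\int_\Omega\chi'(H/\varepsilon)\,\Lambda\Phi\,XH\dvol . \]
By~\eqref{eqn:clear}, the bound on $\Phi$, and the compactness of $M$, the function $\lv\Lambda\Phi\,XH\rv$ is at most a constant times $H^2$. The right-hand side is therefore $O(\varepsilon)$. Since $I_{s,t}$ vanishes outside $\Omega$, the result follows as $\varepsilon\to0$.
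\end{proof}

\section{Thin layers}
\label{sec:test}

We now show that if $(s,t)$ is bad, then the inequality of Proposition~\ref{prop:good} fails by more than the $Q$-curvature functional can compensate.

\subsection{Recovering the coefficients}

Let $f_1,\dotsc,f_r$ be smooth real functions on $S^1=\bR/2\pi\bZ$. For small $\delta>0$, set
\[ U(x,Y):=Y^D+1+\delta\Bigl(Y^{D-2}+Y^{D-3}+\sum_{j=1}^rf_j(x)Y^{D-3-j}\Bigr) . \]
Then $U$ is uniformly comparable to $(1+\lv Y\rv)^D$, and $U(x,\cdot)$ has $D$ distinct complex roots. Set
\[ u(x,y):=\delta^DU(x,y/\delta), \qquad (\mu,\sigma):=\begin{cases}(\frac{n-2k}{2},2) & \text{if $n\neq2k$},\\ (\delta,0) & \text{if $n=2k$}.\end{cases} \]
On $S^1\times\bR\times\bR^{n-2}$, consider the metric
\[ g_\delta:=u^{2/\mu}\bigl(dx^2+dy^2+\lv dz\rv^2\bigr) . \]
In terms of $Y=y/\delta$, we have $g_\delta=e^{2w}g_E$, where
\[ g_E=\delta^{-2}dx^2+dY^2+\delta^{-2}\lv dz\rv^2, \qquad e^w=\delta u^{1/\mu} . \]
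Note that $dw=\mu^{-1}d\psi$ for $\psi:=\log U$. If $G$ is an invariant, or a quotient of invariants, of weight $-2j$, set
\[ \widehat G:=(\mu e^w)^{2j}G_{g_\delta} . \]
For $j=k$, we have
\begin{equation}
\label{eqn:density}
G\dvol_{g_\delta}=\mu^{-2k}\delta^{1-2k+\sigma D}\,U^\sigma\widehat G\,dx\,dY\,dz .
\end{equation}

Below, $\mZ\subset\bR$ is a finite set containing $0$, and primes denote derivatives in $Y$. In this subsection, $O(\delta^j)$ denotes $\delta^j$ times a function of $(x,Y,\delta)$ which extends smoothly to a neighborhood of $S^1\times(\bR\setminus\mZ)\times\{0\}$. This class is preserved by $\partial_x$ and $\partial_Y$. We use the same notation for vector fields and forms in the $(x,Y)$-plane whose coordinate components are of this form. A \emph{unit} is a function in the class $O(1)$ whose restriction to $\delta=0$ is nowhere zero and independent of $x$. We say that $G$ \emph{has order} $\gamma\in\bZ$ if $\delta^{-\gamma}\widehat G$ is a unit. Orders add under multiplication.

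\begin{lem}
\label{lem:recover}
For a suitable finite set $\mZ$, the invariant $\Lambda$ has an order $\gamma$ which depends only on $m$ and on whether $n=2k$. Moreover, at the metric $g_\delta$,
\[ F_j=f_j(x)+O(\delta), \qquad X=\partial_x+O(\delta), \qquad \dv_\nu X=O(\delta) . \]
\end{lem}

\begin{proof}
We follow the steps of Subsection~\ref{subsec:construction}.

\emph{Step 1.} The transformation law for the scalar curvature gives
\begin{align*}
\widehat R & =-(n-1)\bigl(2\mu\Delta_E\psi+(n-2)\lv d\psi\rv_E^2\bigr), \\
dR & =\mu^{-3}e^{-2w}\bigl(\mu\,d\widehat R-2\widehat R\,d\psi\bigr) .
\end{align*}
At $\delta=0$ we have $\psi=\log(1+Y^D)$, so $\widehat R$ and $\mu\widehat R'-2\widehat R\psi'$ restrict to rational functions of $Y$. Neither vanishes identically. Indeed, if $n\neq2k$, they vanish at $Y=0$ to order exactly $D-2$ and $D-3$, respectively. If $n=2k$, then $n>2$ and they are nonzero multiples of $(\psi')^2$ and $(\psi')^3$. Include their real zeros in $\mZ$.

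Since $\partial_x\psi$ and $\partial_x\widehat R$ are $O(\delta)$, and $\delta\partial_x$ has unit length for $g_E$, we see that $R$ and $\lv\nabla R\rv^2$ have order $0$. We also see that the $g_E$-unit vector field in the direction of $\nabla R$ satisfies
\[ \bn=\pm\partial_Y+O(\delta^2), \qquad \dv_E\bn=O(\delta^2) . \]
Now $T=\lv\nabla R\rv^3\dv(\nabla R/\lv\nabla R\rv)$ and
\[ \mu e^w\dv\frac{\nabla R}{\lv\nabla R\rv}=(n-1)\bn\psi+\mu\dv_E\bn . \]
The right-hand side is a unit. Hence $T$ has order $0$, and $V=\mu V_0$ with
\[ V_0=\frac{(n-1)\bn}{(n-1)\bn\psi+\mu\dv_E\bn}=\frac{1}{\psi'}\partial_Y+O(\delta^2) . \]

\emph{Step 2.} The formula for $V_0$ shows that $1-V_0\psi=\mu\,O(\delta^2)$. Since $\dv V=\mu\dv_EV_0+nV_0\psi$, we get $\Pi_2=\mu\bigl(\psi''/(\psi')^2+O(\delta^2)\bigr)$. By induction,
\[ \Pi_j=\mu^{j-1}\Bigl(\frac{\psi^{(j)}}{(\psi')^j}+O(\delta^2)\Bigr) . \]
Let $Y_1,\dotsc,Y_D$ be the roots of $U(x,\cdot)$, and set $\zeta_i=\bigl(\psi'\cdot(Y-Y_i)\bigr)^{-1}$. Differentiating $\psi'=\sum_i(Y-Y_i)^{-1}$ yields
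\[ \tau_j=\mu^{j-1}\Bigl(\sum_{i=1}^D\zeta_i^j+O(\delta^2)\Bigr) . \]

\emph{Step 3.} This step is Prony's method for recovering numbers from their power sums. By the Vandermonde formula,
\[ \det(\tau_{i+j})_{i,j=1}^D=\mu^{D^2}\Bigl(\prod_i\zeta_i^2\prod_{i<j}(\zeta_i-\zeta_j)^2+O(\delta^2)\Bigr) , \]
and the bracket is a unit. Without the error terms, the solution of~\eqref{eqn:hankel} is given by $\sum_j\mu^jc_jz^{D-j}=\prod_i(z-\zeta_i^{-1})$. Hence this identity holds up to $O(\delta^2)$. Since $\sum_iY_i=0$, subtracting from the numbers $\zeta_i^{-1}$ their mean gives the numbers $-\psi'Y_i$. Therefore
\[ b_j=\Bigl(-\frac{\psi'}{\mu}\Bigr)^j\bigl(U_j+O(\delta^2)\bigr) , \]
where $U_j$ is the coefficient of $Y^{D-j}$ in $U$.

\emph{Step 4.} We have $U_2=U_3=\delta$ and $U_{j+3}=\delta f_j$ for $1\leq j\leq r$. Thus $b_3$ is $\mu^{-3}\delta$ times a unit, and $F_j=f_j+O(\delta)$.

\emph{Step 5.} We carry out this step, and use the lemma, only under the standing assumption
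\begin{equation}
\label{eqn:f12}
f_1=\cos x, \qquad f_2=\sin x .
\end{equation}
Then $\alpha=dx+O(\delta)$ and $\xi^2+\eta^2=1+O(\delta)$. By Step~2,
\[ \mu^{-1}\Pi_2=\frac{D-1}{D}(1+Y^{-D})-1+O(\delta) , \]
and the $Y$-derivative of the right-hand side is a unit. Hence $\widehat\Gamma=\mu^4\lv\alpha\wedge d\Pi_2\rv_E^2$ is $\mu^6\delta^2$ times a unit. The vector field $X$ is tangent to the $(x,Y)$-plane and solves~\eqref{eqn:X}, so $X=\partial_x+O(\delta)$.

We have shown that $R$ and $\lv\nabla R\rv^2$ have order $0$, and that each of the four divisors has an order which depends only on $D$ and on whether $\mu$ is constant or equal to $\delta$. It follows that $H_1,\dotsc,H_4$ and $\Lambda$ have orders which depend only on $m$ and on whether $n=2k$. Finally, \eqref{eqn:density} shows that the density of $\nu$ in the coordinates $(x,Y,z)$ is a unit times a constant depending on $\delta$. The $x$-derivative of a unit is $O(\delta)$, so $\dv_\nu X=O(\delta)$.
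\end{proof}

Thus the assertions of Lemma~\ref{lem:recover} about $\Lambda$ and $X$ are understood with the choice~\eqref{eqn:f12}. From now on we assume that $k\geq k_0$, where $k_0=k_0(m)$ is chosen so that
\begin{equation}
\label{eqn:k0}
k_0\geq2\kappa l+2, \qquad k_0>d_0, \qquad 2k_0>2D+\gamma+1
\end{equation}
for both possible values of $\gamma$.

\subsection{The energy of a layer}

For $\phi\in C^\infty(\bR^n)$, define
\[ \kq(\phi):=\begin{cases}\frac{2}{(n-2k)^2}\bigl\lv\nabla^ke^{\frac{n-2k}{2}\phi}\bigr\rv^2 & \text{if $n\neq2k$},\\[1mm] \frac12\lv\nabla^k\phi\rv^2 & \text{if $n=2k$},\end{cases}
\qquad \ke(\phi):=\kq(\phi)+e^{n\phi}I_{s,t} , \]
where $I_{s,t}$ is evaluated at $e^{2\phi}$ times the Euclidean metric. When $n\geq2k$, the term $\kq$ is the Euclidean energy density corresponding to~\eqref{eqn:SQ}.

\begin{lem}
\label{lem:negative}
If $(s,t)$ is bad, then there is a $\phi\in C_c^\infty(\bR^n)$ with $\int_{\bR^n}\ke(\phi)<0$.
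\end{lem}

\begin{proof}
Let $a\in\bZ^{p+1}$ satisfy $\Theta(a)=0$ and $\ell_{s,t}(a)<-2$. Since the $a_j$ are integers, the functions
\[ v_j(x):=\frac{e^{2\ii a_jx}-1}{\sin x} \]
are smooth and $2\pi$-periodic. Take $(f_1,\dotsc,f_r)=(\cos x,\sin x,a,\Real v,\Imag v)$. By Lemma~\ref{lem:recover}, $A=a+O(\delta)$, $Z_j=e^{2\ii a_jx}+O(\delta)$ and $E=O(\delta^2)$. Write $I=I_{s,t}$. For $Y\notin\mZ$, we conclude that
\begin{equation}
\label{eqn:limit}
\lim_{\delta\to0}\delta^{-\gamma}\widehat I(x,Y)=\bigl(\ell_{s,t}(a)+2\bigr)\lim_{\delta\to0}\delta^{-\gamma}\widehat\Lambda(x,Y)<0 .
\end{equation}

We next find an integrable majorant. Consider polynomials in $Y$ and $\delta$ with coefficients in $C^\infty(S^1)$, and give $\delta^iY^j$ the degree $j-i$. A polynomial of degree at most $e$ is bounded by $C(1+\lv Y\rv)^e$ on the region $\lv Y\rv\leq1/\delta$, $\delta\leq1$. The polynomial $U$ has degree $D$, and each of $\delta\partial_x$ and $\partial_Y$ lowers the degree by at least one. Hence a derivative of $\psi$ of order $j\geq1$ in these two vector fields is $U^{-j}$ times a polynomial of degree at most $j(D-1)$.

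The function $e^{2kw}I$ is a polynomial in such derivatives of $w$. Each of its monomials contains $2k$ derivatives in total, and so has at most $2k$ factors. Since $dw=\mu^{-1}d\psi$, it follows that $\widehat I=N/U^{2k}$ for a polynomial $N$ of degree at most $2k(D-1)$. By~\eqref{eqn:limit}, $\delta^{-\gamma}N$ is also a polynomial. Its degree is at most $2k(D-1)+\gamma$. Therefore
\[ \delta^{-\gamma}U^\sigma\lv\widehat I\rv\leq C(1+\lv Y\rv)^{2D+\gamma-2k} \quad\text{for $\lv Y\rv\leq1/\delta$} . \]
The right-hand side is integrable over $\bR$ by~\eqref{eqn:k0}. From~\eqref{eqn:density}, \eqref{eqn:limit} and dominated convergence, we obtain a constant $c>0$ such that
\begin{equation}
\label{eqn:layer}
\int_{S^1\times\{\lv y\rv\leq1\}\times[0,1]^{n-2}}I\dvol_{g_\delta}=-(c+o(1))\,\mu^{-2k}\delta^{1-2k+\sigma D+\gamma} .
\end{equation}

Let $\chi\colon\bR\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$, and supported in $(-2,2)$. For $\lv y\rv\leq3$, set
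\[ u_\delta:=\chi(y)u+1-\chi(y), \qquad \phi_\delta:=\mu^{-1}\log u_\delta , \]
and extend these functions periodically in $y$. Then $\phi_\delta$ is a smooth periodic function on $\bR^n$. Since $u$ is a polynomial in $y$ and $\delta$, all derivatives of $u_\delta$ are bounded as $\delta\to0$. Also, $u_\delta\geq\frac12$ for $1\leq\lv y\rv\leq3$ and small $\delta$. We estimate the integral of $\ke(\phi_\delta)$ over a period cell.

If $n\neq2k$, then $e^{\mu\phi_\delta}=u_\delta$, so $\kq(\phi_\delta)$ is bounded. The contribution of $I$ from $1\leq\lv y\rv\leq3$ is also bounded. On the other hand, \eqref{eqn:layer} tends to $-\infty$ by~\eqref{eqn:k0}.

If $n=2k$, then the degree count gives $\lv\nabla^k\log u_\delta\rv\leq C\delta^{-k}$, so $\kq(\phi_\delta)\leq C\delta^{-2k-2}$. The contribution of $I$ from $1\leq\lv y\rv\leq3$ is at most $C\delta^{-2k}$. Both are dominated by~\eqref{eqn:layer}, which has size $\delta^{1-4k+\gamma}$, because $2k>\gamma+3$.

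In either case we can fix $\delta$ so that the periodic function $\ke(\phi_\delta)$ has negative mean. Multiply $\phi_\delta$ by a cutoff function which equals $1$ on $[-\rho,\rho]^n$, is supported in $[-\rho-1,\rho+1]^n$, and has derivatives bounded independently of $\rho$. The resulting function $\phi$ satisfies $\int\ke(\phi)\leq-c'\rho^n+C\rho^{n-1}$ with $c'>0$. This is negative for large $\rho$.
\end{proof}

Since $\phi$ has compact support, many small copies of it can be placed in any conformal class.

\begin{prop}
\label{prop:bad}
Let $(s,t)$ be bad and let $(M^n,g_0)$ be a closed Riemannian manifold. Then $\int_MI_{s,t}\dvol$ is unbounded below on $\kC_0$. If $n\geq2k$, then so is $\mS_Q+\int_MI_{s,t}\dvol$.
\end{prop}

\begin{proof}
Let $\phi$ be as in Lemma~\ref{lem:negative}, with support in the open ball of radius $\rho$. There is a $c>0$ such that, for all large $\lambda$, the manifold $M$ contains at least $c\lambda^n$ disjoint geodesic balls of radius $\rho/\lambda$. Define $\phi_\lambda\in C^\infty(M)$ to be $\phi(\lambda\,\cdot)$ in normal coordinates on each of these balls, and zero elsewhere. Set $g_\lambda=e^{2\phi_\lambda}g_0$.

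Suppose that $n\geq2k$. If $n>2k$, expand~\eqref{eqn:SQ} by writing $u=1+(u-1)$. In both cases of~\eqref{eqn:SQ}, the constant and linear terms are bounded as $\lambda\to\infty$, and the quadratic term is a sum over the balls. The integral of $I_{s,t}$ over the complement of the balls is also bounded. In rescaled normal coordinates, $\lambda^2g_0$ converges smoothly to the Euclidean metric on the ball of radius $\rho$, uniformly in the center. By naturality and homogeneity, each ball contributes
\[ \lambda^{2k-n}\Bigl(\int_{\bR^n}\ke(\phi)+o(1)\Bigr) , \]
with a uniform error term. Hence there is a $c'>0$ such that
\[ \mS_Q(g_\lambda)+\int_MI_{s,t}\dvol_{g_\lambda}\leq C-c'\lambda^{2k} \]
for large $\lambda$. Since $\kq\geq0$, the same argument gives this bound for $\int_MI_{s,t}\dvol_{g_\lambda}$ alone, in every dimension $n\geq2$.

Finally, the functions $\phi_\lambda$ are uniformly bounded. The constants needed to rescale $g_\lambda$ into $\kC_0$ therefore lie in a compact subset of $(0,\infty)$. Such a rescaling multiplies our functionals by a factor in a compact subset of $(0,\infty)$ if $n\neq2k$, and changes them by a bounded amount if $n=2k$.
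\end{proof}

\section{Universality and undecidability}
\label{sec:proofs}

We now combine the preceding sections. Let $k_0=k_0(m)$ be as in~\eqref{eqn:k0}.

\begin{proof}[Proof of Theorem~\ref{thm:inequalities}]
Let $s$ be given by Lemma~\ref{lem:universal} and set $I^t=I_{s,t}$. The pair $(s,t)$ is good if $t\in K$ and bad if $t\notin K$. Thus (1) and (2) follow from Propositions~\ref{prop:good} and~\ref{prop:bad}. The invariant $I_{s,t}$ is a fixed polynomial in $(s,t)$ with rational coefficients, so the last assertion follows from that of Lemma~\ref{lem:universal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eqn:B} and~\eqref{eqn:I}, we have $I_{s,t}=I_{s,0}+\sum_{j=1}^mt_j\Lambda A_j$. With $s$ as above, set
\[ L_0:=Q_{2k}+\grad I_{s,0}, \qquad L_j:=\grad(\Lambda A_j), \quad 1\leq j\leq m . \]
The CVIs $L_1,\dotsc,L_m$ have rational coefficients and do not depend on $K$. Since $k>d_0$, Lemma~\ref{lem:Qtype} shows that $L^t$ is of $Q$-type and that, up to an additive constant,
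\[ \mS_{L^t}(g)=\mS_Q(g)+\int_MI_{s,t}\dvol_g . \]
If $t\in K$, then the last integral is nonnegative by Proposition~\ref{prop:good}, and it vanishes at Einstein metrics. Thus (1) follows from Proposition~\ref{prop:Q}. If $t\notin K$, then (2) is Proposition~\ref{prop:bad}. The last assertion follows as in the previous proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Take $k_0=k_0(1)$. Given a Turing machine, consider the program which runs it and prints the inequality $-1\geq0$ if it halts. This program defines an effective set $K$, which is empty if the machine halts and is $[0,1]$ otherwise. Theorem~\ref{thm:main} computes from it a CVI $L_0$ of $Q$-type with rational coefficients. If the machine does not halt, then $L_0$ is extremal. If it halts, then $\mS_{L_0}$ is unbounded below on every volume-normalized conformal class. This proves (1).

Let $t_0$ be lower semicomputable and let $j=\lfloor t_0\rfloor$. The set $K=[t_0-j,1]$ is effective, and the CVIs of Theorem~\ref{thm:main} satisfy $t_\ast(L_0-jL_1,L_1)=t_0$.

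Conversely, let $L$ and $L'$ have rational coefficients, and let $g_0$ be the round metric. The polynomials on $\bR^{n+1}$ with rational coefficients restrict to a dense sequence $(\phi_j)$ in $C^\infty(S^n)$. Let $g_j\in\kC_0$, $j\geq1$, be the appropriate constant multiple of $e^{2\phi_j}g_0$. Then
\[ \mS_{L+tL'}(g_j)-\mS_{L+tL'}(g_0)=x_j+ty_j , \]
where $x_j$ and $y_j$ are given by integrals of explicit elementary functions over compact sets. They can thus be computed to any accuracy, uniformly in $j$. The round metric is a minimizer if and only if $x_j+ty_j\geq0$ for all $j$. If $t_\ast(L,L')$ is finite, it therefore equals $\sup\{-x_j/y_j : y_j>0\}$. The set of $j$ with $y_j>0$ is computably enumerable, so this number is lower semicomputable.
\end{proof}

We close with three illustrations. In each of them $k$ is fixed and sufficiently large.

\begin{example}
\label{ex:tame}
Let $K\subset[0,1]^2$ be the convex hull of the origin and the points $(j^{-1},j^{-2})$, $j\in\bN$. Its set of extreme points is countably infinite, so $K$ is not semialgebraic. By Theorem~\ref{thm:main}, the cone of extremal CVIs of weight $-2k$ in dimension $n\geq2k$ is not semialgebraic. For the same reason it is not definable in any o-minimal structure. The same statements hold for the cone of CVIs whose functional is bounded below on any given volume-normalized conformal class.
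\end{example}

\begin{example}
Let $t_0=\sum4^{-e}$, where the sum is over those $e\geq1$ for which the $e$-th Turing machine halts. This number is lower semicomputable but not computable. Applying Theorem~\ref{thm:main} to $K=[t_0,1]$ gives CVIs $L_0,L_1$ with rational coefficients such that $L_0+tL_1$ is extremal exactly when $t_0\leq t\leq1$. Every member of this pencil has the same value and the same linearization at each Einstein metric.
\end{example}

\begin{example}
The Bochner technique proves an inequality $\int I\dvol\geq0$ by exhibiting a natural vector field $\Xi$ such that $I+\dv\Xi\geq0$ pointwise. Fix $n\geq2$. Once the weights occurring in $\Xi$ are bounded, the existence of $\Xi$ is a first-order statement about its finitely many real coefficients and a finite jet of the metric. By Tarski's theorem, the invariants with rational coefficients which admit such a proof form a computably enumerable set. The set of Turing machines which do not halt is not computably enumerable. Theorem~\ref{thm:inequalities} therefore provides an integral inequality for the scalar curvature and its derivatives which holds on all closed $n$-manifolds and has no proof of this kind.
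\end{example}

\begin{thebibliography}{99}

\bibitem{ABDR} J.~Acevedo, G.~Blekherman, S.~Debus and C.~Riener, \emph{The wonderful geometry of the Vandermonde map}, Found. Comput. Math. \textbf{26} (2026), 2005--2051.

\bibitem{Adler} A.~Adler, \emph{Some recursively unsolvable problems in analysis}, Proc. Amer. Math. Soc. \textbf{22} (1969), 523--526.

\bibitem{ALT} A.~Alvino, P.-L. Lions and G.~Trombetti, \emph{Comparison results for elliptic and parabolic equations via Schwarz symmetrization}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 37--65.

\bibitem{Beckner} W.~Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. (2) \textbf{138} (1993), 213--242.

\bibitem{BBG} P.~B\'erard, G.~Besson and S.~Gallot, \emph{Sur une in\'egalit\'e isop\'erim\'etrique qui g\'en\'eralise celle de Paul L\'evy--Gromov}, Invent. Math. \textbf{80} (1985), 295--308.

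\bibitem{Branson} T.~P. Branson, \emph{Sharp inequalities, the functional determinant, and the complementary series}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3671--3742.

\bibitem{BCY} T.~P. Branson, S.-Y.~A. Chang and P.~C. Yang, \emph{Estimates and extremals for zeta function determinants on four-manifolds}, Comm. Math. Phys. \textbf{149} (1992), 241--262.

\bibitem{CarlenLoss} E.~Carlen and M.~Loss, \emph{Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. \textbf{2} (1992), 90--104.

\bibitem{CaseOV} J.~S. Case, \emph{The Obata--V\'etois argument and its applications}, J. Reine Angew. Math. (2024); arXiv:2309.12431.

\bibitem{CaseSurvey} J.~S. Case, \emph{Yamabe problems for formally self-adjoint, conformally covariant, polydifferential operators}, arXiv:2603.14340.

\bibitem{CLY} J.~S. Case, Y.-J. Lin and W.~Yuan, \emph{Conformally variational Riemannian invariants}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8217--8254; arXiv:1711.05579.

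\bibitem{ChangYang} S.-Y.~A. Chang and P.~C. Yang, \emph{Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. (2) \textbf{142} (1995), 171--212.

\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. \textbf{143} (1975), 289--297.

\bibitem{DL} J.~Denef and L.~Lipshitz, \emph{Decision problems for differential equations}, J. Symbolic Logic \textbf{54} (1989), 941--950.

\bibitem{FG} C.~Fefferman and C.~R. Graham, \emph{The ambient metric}, Annals of Mathematics Studies 178, Princeton University Press, 2012.

\bibitem{Gover} A.~R. Gover, \emph{Laplacian operators and $Q$-curvature on conformally Einstein manifolds}, Math. Ann. \textbf{336} (2006), 311--334.

\bibitem{GJMS} C.~R. Graham, R.~Jenne, L.~J. Mason and G.~A.~J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. (2) \textbf{46} (1992), 557--565.

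\bibitem{Grz} R.~Grz\k{a}\'slewicz, \emph{A universal convex set in Euclidean space}, Colloq. Math. \textbf{45} (1981), 41--44.

\bibitem{GM} M.~Gursky and A.~Malchiodi, \emph{Non-uniqueness results for critical metrics of regularized determinants in four dimensions}, Comm. Math. Phys. \textbf{315} (2012), 1--37.

\bibitem{HN} H.~Hatami and S.~Norine, \emph{Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. \textbf{24} (2011), 547--565.

\bibitem{HM} M.~Hochman and T.~Meyerovitch, \emph{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. (2) \textbf{171} (2010), 2011--2038.

\bibitem{Ilias} S.~Ilias, \emph{Constantes explicites pour les in\'egalit\'es de Sobolev sur les vari\'et\'es riemanniennes compactes}, Ann. Inst. Fourier (Grenoble) \textbf{33} (1983), 151--165.

\bibitem{LeeParker} J.~M. Lee and T.~H. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. (N.S.) \textbf{17} (1987), 37--91.

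\bibitem{Lieb} E.~H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{LinWu} D.~Lin and W.~Wu, \emph{Rigidity of conformal metrics with constant sixth-order $Q$-curvature}, arXiv:2610.06573.

\bibitem{Mat} Yu.~V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{Obata} M.~Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971/72), 247--258.

\bibitem{OPS} B.~Osgood, R.~Phillips and P.~Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

\bibitem{Talenti} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Tarski} A.~Tarski, \emph{A decision method for elementary algebra and geometry}, 2nd ed., University of California Press, 1951.

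\bibitem{Vetois} J.~V\'etois, \emph{Uniqueness of conformal metrics with constant $Q$-curvature on closed Einstein manifolds}, Potential Anal. \textbf{61} (2024), 485--500.

\bibitem{Wu} W.~Wu, \emph{A sharp threshold for mixed $Q$-curvature rigidity}, arXiv:2609.10527.

\end{thebibliography}

\end{document}
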